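# Coloured integrable structures in arbitrary rank: classification and higher-rank Hubbard chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the regular solutions $\check R(u,v)$ of the Yang–Baxter equation on $V_1\oplus V_2$ that are invariant under a product of two factors. Each factor is $O(n)$ with $n\ge3$, $Sp(n)$ with $n$ even, or $U_{\mathfrak q}(\mathfrak{sl}_2)$, acting in its defining representation. The ranks and deformation parameters are independent. We assume neither difference form, nor Hermiticity, nor non-vanishing of any weight. The solutions form nine classes. Among those that convert pairs of one colour into pairs of the other, exactly one class contains solutions not equivalent to difference form. It requires equal loop weights, contains the $AdS_5\times S^5$ $S$-matrix and its quantum deformation, and gives Hermitian Hubbard-type chains with $O(n)\times O(n)$ or $Sp(n)\times Sp(n)$ symmetry. For three or more factors, if all hopping and conversion weights are non-zero, only the rational orthosymplectic solution remains.

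## 1 Summary

Section 3 reduces the Yang–Baxter equation to scalar equations in which the ranks enter only through loop weights. Section 4 lists the solutions for two factors (Theorem 1), and Section 5 proves that the list is correct and complete. The main tool is Lemma 1: when hopping and conversion are both present, the only equation containing the loop weights follows from the others together with braiding unitarity. Section 6 gives the higher-rank Hubbard Hamiltonians, and Section 7 treats more than two factors (Theorem 2). Section 8 compares the result with the known $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ classification.

## 2 Introduction

The boost method of [1–3] finds regular $R$-matrices by first solving $[\mathbb Q_2,\mathbb Q_3]=0$ for a Hamiltonian Ansatz. Its central application beyond local dimension two is the classification of $16\times16$ solutions with $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ symmetry. This sector contains Shastry's $R$-matrix [4] and the $AdS_5\times S^5$ $S$-matrix [5]. The thesis [1] asks about higher-rank versions of some of these models, and about further solutions in the quantum-deformed sector.

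Since then all regular $4\times4$ solutions have been classified [6]. The Reshetikhin condition has also been established as a criterion for the existence of a difference-form $R$-matrix [7]. That criterion tests a given Hamiltonian and does not enumerate solutions.

We use the multi-colour diagram algebras of Grimm and Pearce [8], in particular the bubble algebra of Grimm and Martin [9]. Particular Baxterisations of such algebras are known [8–10]. So is the $U_{\mathfrak q}(\mathfrak{sl}_2)^{\otimes2}$-invariant $R$-matrix of Beisert and Koroteev [11], which is related to an Alcaraz–Bariev chain. To our knowledge there is no classification with arbitrary spectral dependence in higher rank or in the deformed case. We give one, with a proof that can be checked by hand.

Two ingredients are borrowed. The separation of variables in Section 5.4 is Baxter's argument [12], in the two-parameter form of [1]. The $SL_2$ parametrisation of free-fermion weights is standard, see [13].

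## 3 Method

### 3.1 Ansatz

Let $V=V_1\oplus\dots\oplus V_r$, and call the index $\alpha$ a *colour*. Each $V_\alpha=\mathbb C^n$ carries an invertible matrix $J$. It defines a cup $\sum J_{lm}v_l\otimes v_m$, a cap $v_l\otimes v_m\mapsto(J^{-1})_{lm}$, and a loop weight $\delta_\alpha=\mathrm{tr}(J^{-1}J^T)$. We allow three types.

| Type | Symmetry | $J$ | $\delta_\alpha$ |
|---|---|---|---|
| O | $O(n)$, $n\ge3$ | identity | $n$ |
| Sp | $Sp(n)$, $n\ge4$ even | standard symplectic | $-n$ |
| Q | $U_{\mathfrak q}(\mathfrak{sl}_2)$, $n=2$ | $\begin{pmatrix}0&1\\-\mathfrak q&0\end{pmatrix}$ | $-\mathfrak q-\mathfrak q^{-1}$ |

Define the following operators on $V\otimes V$.

- $I_{\alpha\beta}$ is the projector on $V_\alpha\otimes V_\beta$.
- $E_{\alpha\beta}$ is the cap of colour $\beta$ followed by the cup of colour $\alpha$.
- $X_{\alpha\beta}$ is the flip $V_\alpha\otimes V_\beta\to V_\beta\otimes V_\alpha$, except that $X_{\alpha\alpha}$ is minus the flip for type Sp and is omitted for type Q.

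Type Q with $\mathfrak q=1$ is $Sp(2)=SL(2)$. There minus the flip equals $-I_{\alpha\alpha}-E_{\alpha\alpha}$, and we use $X_{\alpha\alpha}$ as an abbreviation for it. Types O, Sp, and Q with $\mathfrak q=1$ are called *classical*. The value $\delta_\alpha=-2$ occurs only for $Sp(2)$.

The Ansatz is
$$\check R(u,v)=\sum_{\alpha,\beta}\big(i_{\alpha\beta}I_{\alpha\beta}+x_{\alpha\beta}X_{\alpha\beta}+e_{\alpha\beta}E_{\alpha\beta}\big),\qquad \check R(u,u)=1,$$
with $x_{\alpha\alpha}=0$ for type Q and with weights holomorphic for $u,v$ in a disc. By invariant theory [14] this is the general invariant operator. For $\mathfrak q\neq1$ a root of unity, we take the Ansatz as the definition of invariance. We solve
$$\check R_{12}(v,w)\check R_{23}(u,w)\check R_{12}(u,v)=\check R_{23}(u,v)\check R_{12}(u,w)\check R_{23}(v,w).\tag{3.1}$$
All statements are local: we may shrink the disc around a generic point.

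### 3.2 Algebraic system

For any weight $z$ write
$$z=z(u,v),\qquad z'=z(u,w),\qquad z''=z(v,w),\qquad \bar z=z(v,u).$$
Put $\tilde a_\alpha=i_{\alpha\alpha}+x_{\alpha\alpha}$.

Each side of (3.1) expands into coloured pairings of six points. These are linearly independent for type O and for type Sp with $n\ge6$ [14]. The non-crossing ones are independent for type Q [15]. For $Sp(4)$ the only relation is the Pfaffian, which involves all fifteen pairings. It cannot contribute, because the order-reversing permutation has the same coefficient on both sides of (3.1). We may therefore compare coefficients.

For input colours $(\alpha,\beta,\gamma)$, the identity, the transposition $(12)$ and one 3-cycle give
$$i_{\alpha\beta}i'_{\beta\gamma}i''_{\alpha\beta}+x_{\alpha\beta}i'_{\alpha\gamma}x''_{\beta\alpha}=i_{\beta\gamma}i'_{\alpha\beta}i''_{\beta\gamma}+x_{\gamma\beta}i'_{\alpha\gamma}x''_{\beta\gamma},\tag{P1}$$
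$$x_{\alpha\beta}i'_{\alpha\gamma}i''_{\beta\alpha}+i_{\alpha\beta}i'_{\beta\gamma}x''_{\alpha\beta}=i_{\alpha\gamma}x'_{\alpha\beta}i''_{\beta\gamma},\tag{P2}$$
$$x_{\alpha\beta}x'_{\alpha\gamma}=x_{\alpha\gamma}x'_{\alpha\beta}.\tag{P3}$$

The remaining diagrams have an outgoing cup of colour $\alpha$, an incoming cap of colour $\beta$, and a through line of colour $\gamma$. For (cup, cap) on the sites $(12,12)$, $(23,12)$, $(13,12)$, $(23,13)$, $(13,13)$ we obtain, in this order,
$$\sum_\lambda\delta_\lambda e_{\lambda\beta}i'_{\lambda\gamma}e''_{\alpha\lambda}+\tilde a_\beta i'_{\beta\gamma}e''_{\alpha\beta}+e_{\alpha\beta}i'_{\alpha\gamma}\tilde a''_\alpha+e_{\gamma\beta}(e'_{\gamma\gamma}+x'_{\gamma\gamma})e''_{\alpha\gamma}=i_{\alpha\gamma}e'_{\alpha\beta}i''_{\beta\gamma},\tag{E1}$$
$$e_{\gamma\beta}e'_{\alpha\gamma}i''_{\gamma\alpha}+e_{\alpha\beta}x'_{\alpha\gamma}x''_{\alpha\gamma}=e_{\alpha\gamma}e'_{\gamma\beta}i''_{\beta\gamma}+e_{\alpha\beta}x'_{\beta\gamma}x''_{\beta\gamma},\tag{E2}$$
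$$e_{\alpha\beta}x'_{\alpha\gamma}i''_{\alpha\gamma}+e_{\gamma\beta}e'_{\alpha\gamma}x''_{\gamma\alpha}=x_{\alpha\gamma}e'_{\alpha\beta}i''_{\beta\gamma},\tag{E3}$$
$$e_{\alpha\beta}x'_{\beta\gamma}i''_{\gamma\beta}+e_{\alpha\gamma}e'_{\gamma\beta}x''_{\gamma\beta}=x_{\beta\gamma}e'_{\alpha\beta}i''_{\gamma\alpha},\tag{E4}$$
$$e'_{\alpha\beta}\big(x_{\beta\gamma}x''_{\gamma\alpha}-x_{\alpha\gamma}x''_{\gamma\beta}\big)=0.\tag{E5}$$
Each monomial records the generators chosen at the three vertices. The colours may coincide.

The other diagrams are left–right reflections of these. The *mirror* of an equation is obtained by exchanging $z\leftrightarrow z''$ and reversing the indices of $i$ and $x$. Thus (3.1) is equivalent to the eight families above together with their mirrors.

At $w=u$, (E1) becomes the unitarity condition
$$\sum_\lambda\delta_\lambda\bar e_{\alpha\lambda}e_{\lambda\beta}+\bar e_{\alpha\beta}\tilde a_\beta+\bar{\tilde a}_\alpha e_{\alpha\beta}=0.\tag{U}$$

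### 3.3 Integrable transformations

We call solutions *equivalent* if they are related by the following operations.

- Normalisation, reparametrisation, and relabelling of colours.
- A gauge transformation, which multiplies $i_{\alpha\beta}$ by $\frac{g_\alpha(v)g_\beta(u)}{g_\alpha(u)g_\beta(v)}$ and $e_{\alpha\beta}$ by $\frac{g_\alpha(u)g_\alpha(v)}{g_\beta(u)g_\beta(v)}$.
- A simultaneous sign change of $x_{\alpha\beta}$ and $x_{\beta\alpha}$ for one pair $\alpha\ne\beta$.

If all $x_{\alpha\alpha}$ vanish, the system is also preserved by the *sign map*
$$\delta_\alpha\to-\delta_\alpha,\qquad e_{\alpha\beta}\to-e_{\alpha\beta},\qquad x_{\alpha\beta}\to\tau_{\alpha\beta}x_{\alpha\beta},\qquad\tau_{\alpha\beta}=-\tau_{\beta\alpha}=\pm\sqrt{-1}.$$
It changes the loop weights, so we do not count it as an equivalence.

### 3.4 Two colours

Let $\{j,k\}=\{1,2\}$. By (P1) for $(j,k,j)$, the ratio $i_{12}/i_{21}$ is *multiplicative*: it obeys $z'=zz''$, and so has the form $g(u)/g(v)$. Gauge and normalisation therefore give $i_{12}=i_{21}=1$. Write
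$$a_j=i_{jj},\qquad y_j=x_{jj},\qquad e_j=e_{jj},\qquad b_j=x_{jk},\qquad f_j=e_{jk}.$$
We call $b_j$ the *hopping* weights and $f_j$ the *conversion* weights. A constant gauge still rescales $(f_1,f_2)\to(cf_1,f_2/c)$.

All equations other than (E1) reduce to the following list and its mirrors. Here $f$ is either of $f_1,f_2$, and the mirror exchanges $b_1\leftrightarrow b_2$.
$$a'_j=a_ja''_j+y_jy''_j-b_kb''_j,\tag{R1}$$
$$a_jb'_j=b_ja'_j+b''_j,\tag{R2}$$
$$y'_j=y_ja''_j+a_jy''_j,\qquad y'_j(a'_j-a_ja''_j)=0,\qquad y_jb'_j=b_jy'_j,\tag{R3}$$
$$f_1f'_2=f_2f'_1,\tag{R4}$$
$$e_jf'=f(e'_ja''_j+y'_jy''_j-b'_kb''_k),\tag{R5}$$
$$fb'_k=f'(b_ka''_j-e_jb''_j),\tag{R6}$$
$$b_je'_j=e_jb'_j+f_kf'_jb''_k,\tag{R7}$$
$$\begin{gathered}f(y'_ja''_j+e'_jy''_j)=y_jf',\qquad e_j(y'_ja''_j+e'_jy''_j)=y_je'_ja''_j,\\ f'(b_ky''_j-y_jb''_j)=0.\end{gathered}\tag{R8}$$

If conversion is present, we label the colours so that $f:=f_1\not\equiv0$. Then (R4) and its mirror give $f_2=\kappa f$ with constant $\kappa$. We write $\hat e_j=e_j/f$ and $\hat b_j=b_j/f$.

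If conversion is absent, the system is invariant under the *twist*
$$(a_j,y_j,e_j)\to\Big(\frac{\chi(v)}{\chi(u)}\Big)^{\pm1}(a_j,y_j,e_j),\qquad b_j\to\big(\chi(u)\chi(v)\big)^{\pm1}b_j,\tag{3.2}$$
with upper signs for $j=1$ and lower signs for $j=2$.

## 4 Solution space

Put $t=u-v$, $S=\sinh(\omega t)/\omega$ and $C=\cosh\omega t$, with $S=t$ when $\omega=0$. A dot denotes $d/dt$, and $\sigma=\pm1$. In every class $i_{12}=i_{21}=1$, and unlisted weights vanish.

**Theorem 1.** *For $r=2$, every regular solution is locally equivalent to a member of one of the nine classes below. Conversely, every member of these classes solves (3.1).*

### Without conversion

**Class 1 (six-vertex).** The weights $a_j,b_j$ are those of any regular six-vertex solution, that is, any solution of (R1), (R2) and their mirrors with $y_j=0$. These are classified in [3, 6].

**Class 2 (Hecke).** Take $b_1=b_2=S$ and $\check R=C+Sh_j$ on $V_j\otimes V_j$, and apply an arbitrary twist (3.2). Up to sign, each $h_j$ is one of:

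- the scalar $\sqrt{1+\omega^2}$;
- $E_{jj}-\delta_j/2$, if $\delta_j^2=4(1+\omega^2)$;
- $X_{jj}$, if $\omega=0$ and the colour is classical.

### Conversion without hopping

**Class 3 (Temperley–Lieb).** With $d=\delta_1+\sigma\delta_2$ and $\omega^2=d^2/4-1$,
$$\check R=1+\frac{S}{C-dS/2}\,(E_{11}+E_{12}+\sigma E_{21}+\sigma E_{22}).$$

**Class 4 (pair models).** Here $\delta_1=\sigma\delta_2=\delta\notin\{0,\pm1\}$, and
$$a_1=a_2=z=e^t,\qquad e_1=\sigma e_2=\frac{\delta z(1-z^2)}{z^2-\delta^2},\qquad f_1=\sigma f_2=\frac{z^2(1-z^2)}{z^2-\delta^2}.$$

**Class 5 (degenerate).** With $z=e^t$, the triple $(a_1,a_2,f_1)$ is one of
$$(1,\ 1,\ t),\qquad(z,\ z,\ z^2-1),\qquad(z,\ z^{-1},\ z^2-z^{-2}).$$
Also $f_2=\kappa f_1$, where $\kappa=0$ unless $\delta_1=\delta_2=0$.

### Conversion with hopping

**Class 6 (orthosymplectic).** Both colours are classical, $\delta=\delta_1+\delta_2\neq2$, and
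$$\check R=1+t\sum_{\alpha,\beta}X_{\alpha\beta}-\frac{t}{t+\delta/2-1}\sum_{\alpha,\beta}E_{\alpha\beta}.\tag{4.1}$$

**Class 7 (triangular).** Both colours are classical, and
$$\check R=1+t\,(X_{11}-X_{22}+X_{12}+X_{21}+E_{12}).$$

**Class 8 ($C_2^{(1)}$).** Here $\delta_1=\delta_2=\delta=2-4m^2\ne1$ and $\omega^2=m^2-1$. With $U=C+\frac{m(\delta+1)}{\delta-1}S$,
$$a_j=C+mS,\qquad b_j=S,\qquad e_j=S\Big(m-\frac{\dot U}{U}\Big),\qquad f_j=\frac{S}{(\delta-1)U}.$$
The class also includes the images of these solutions under the sign map.

**Class 9 (Hubbard type).** Here $\delta_1=\delta_2=\delta$. On $\mathbb C^2$ let $[p,q]=p_1q_2-p_2q_1$. Choose one of the two sets of data
$$\langle p,q\rangle=p_1q_2+p_2q_1,\qquad\Theta p=(p_1^2,p_2^2),\qquad\kappa=-1;$$
$$\langle p,q\rangle=p_2q_2,\qquad\Theta p=(p_1p_2,p_2^2),\qquad\kappa=0.$$
In both cases
$$[\Theta p,\Theta q]=[p,q]\langle p,q\rangle.\tag{4.2}$$
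Choose $\Lambda\in SL_2(\mathbb C)$ with $\mathrm{tr}\,\Lambda=-\delta$. Let $(p_u,q_u)$ be a holomorphic arc on the curve
$$[p,q]=1,\qquad\Theta q=\Lambda\,\Theta p,\tag{4.3}$$
with $[\Theta p_u,\Theta p_v]\not\equiv0$. The weights are
$$a_1=[p_v,q_u],\qquad a_2=[p_u,q_v],\qquad b_1=[p_u,p_v],\qquad b_2=[q_u,q_v],$$
$$f_1=\frac{[p_u,p_v]}{\langle q_u,q_v\rangle},\qquad f_2=\kappa f_1,\qquad e_1=-\langle p_u,q_v\rangle f_1,\qquad e_2=\langle q_u,p_v\rangle f_1 .$$

Classes 3–8 are of difference form, which gives the following consequence.

**Corollary.** *A solution with conversion that is not equivalent to difference form belongs to Class 9. In particular $\delta_1=\delta_2$, so two classical factors must coincide.*

## 5 Completeness

### 5.1 Preliminary lemmas

**Lemma 1.** *Suppose $b_1b_2f_1\not\equiv0$. If (R1)–(R8), their mirrors and (U) hold, then (3.1) holds.*

*Proof.* We work with the diagrams as a basis. Let $D(u,v,w)$ be the left side of (3.1) minus the right side. Only (E1) and its mirror can fail, so
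$$D=\sum_{\alpha,\beta,\gamma}\big(L^\gamma_{\alpha\beta}\,E_{\alpha\beta}\otimes1_\gamma-R^\gamma_{\alpha\beta}\,1_\gamma\otimes E_{\alpha\beta}\big)\tag{5.1}$$
with scalar functions $L^\gamma_{\alpha\beta},R^\gamma_{\alpha\beta}$.

Equations (R1)–(R3) at $w=u$, together with (U), say that $\check R(v,u)\check R(u,v)=1-b_1b_2$. Hence
$$\check R_{23}(v,u)\,D(u,v,w)\,\check R_{12}(v,u)=-(1-b_1b_2)\,D(v,u,w).$$
The left side can therefore contain only diagrams of the two shapes in (5.1).

Fix $\gamma$ and drop it from $L$ and $R$. The operator $\check R(v,u)$ acts on cups and on caps by the invertible $2\times2$ matrices
$$\Sigma_{\alpha\beta}=\bar{\tilde a}_\alpha\mathbf 1_{\alpha\beta}+\bar e_{\alpha\beta}\delta_\beta,\qquad\Xi_{\alpha\beta}=\bar{\tilde a}_\alpha\mathbf 1_{\alpha\beta}+\delta_\alpha\bar e_{\alpha\beta}.$$

- The diagram with (cup, cap) on $(13,12)$ has coefficient $\bar x_{\alpha\gamma}(L\Xi)_{\alpha\beta}$. Thus $L_{\alpha\beta}=0$ for $\alpha\ne\gamma$.
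- The diagram on $(23,13)$ has coefficient $-(\Sigma R)_{\alpha\beta}\bar x_{\beta\gamma}$. Thus $R_{\alpha\beta}=0$ for $\beta\ne\gamma$.

The mirror argument, which exchanges $v$ and $w$, gives the same statements with $L$ and $R$ interchanged. Only $L_{\gamma\gamma}$ and $R_{\gamma\gamma}$ remain.

The diagram on $(23,12)$ now gives
$$L_{\gamma\gamma}\,\bar e_{\alpha\gamma}\Xi_{\gamma\beta}=R_{\gamma\gamma}\,\Sigma_{\alpha\gamma}\bar e_{\gamma\beta}.$$
Taking $\alpha=\beta=\gamma$ yields $\bar e_{\gamma\gamma}(L_{\gamma\gamma}-R_{\gamma\gamma})=0$. Let $k\neq\gamma$. Using this relation, the cases $(\alpha,\beta)=(k,\gamma)$ and $(\gamma,k)$ become
$$\bar e_{k\gamma}\bar{\tilde a}_\gamma L_{\gamma\gamma}=0,\qquad\bar e_{\gamma k}\bar{\tilde a}_\gamma R_{\gamma\gamma}=0.$$
One of $e_{k\gamma},e_{\gamma k}$ is $f_1$. So one of $L_{\gamma\gamma},R_{\gamma\gamma}$ vanishes, and the mirror argument removes the other. ∎

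**Lemma 2.** *Suppose $b_1=b_2=b\not\equiv0$ and $y_j=s_jb$ with $s_j\in\{0,\pm1\}$. Up to reparametrisation, (R1)–(R3) and their mirrors are equivalent to*
$$b=S,\qquad a_j=C+m_jS,\qquad m_j^2+s_j^2=1+\omega^2,\qquad m_js_j=0,\tag{5.2}$$
*with constant $m_j$. If $f\not\equiv0$, then up to a constant gauge (R4)–(R8) and their mirrors are equivalent to*
$$f=S/U,\qquad U=C+\nu S,\qquad\hat e_j=m_jU-\dot U,\qquad f_2=\kappa f,\qquad\kappa=\nu^2-\omega^2.\tag{5.3}$$

*Proof.* Differentiate (R2) in $u$ at $u=v$. If $\partial_ub$ vanished on the diagonal, $b$ would solve a homogeneous linear differential equation with zero initial value. So we may choose the parameter such that $\partial_ub=1$ there.

Put $m_j(u)=\partial_ua_j|_{v=u}$. Differentiating (R1) and (R2) at $u=v$, and their mirrors at $w=v$, gives
$$\partial_ua_j=m_j(u)a_j-(1-s_j^2)b,\qquad\partial_ub=a_j-m_j(u)b,$$
$$\partial_va_j=-m_j(v)a_j+(1-s_j^2)b,\qquad\partial_vb=-a_j+m_j(v)b.$$
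Equality of the mixed derivatives of $b$ forces $m_j(u)=m_j(v)$. Hence $b$ depends only on $t$, and $\ddot b=(m_j^2+s_j^2-1)b$. If $s_j\ne0$, the first equation of (R3) also gives $\partial_ub=a_j+m_jb$, so $m_j=0$. This proves (5.2).

Let $U=b/f$. Differentiating (R6) and its mirror in the same way gives
$$\partial_uU=-\partial_vU=m_jU-\hat e_j .$$
Equation (R5) gives $\dot{\hat e}_j=(1-s_j^2)U-m_j\hat e_j$, and so $\ddot U=\omega^2U$. Since $f$ vanishes on the diagonal, $U(0)\ne0$, and we scale it to $1$. Then (R7) reads $\kappa=\dot U^2-\omega^2U^2=\nu^2-\omega^2$.

The converse follows by substitution, using $Z'=ZC''+\dot ZS''$ for every solution of $\ddot Z=\omega^2Z$. In (R8), note that $s_j\neq0$ implies $a_j=1$, $U=1+\nu t$ and $\hat e_j=-\nu$. ∎

We also use a separation of variables. If $z\not\equiv0$ and $b_kb''_j=zz''$, then
$$b_j=\varphi(u)z,\qquad b_k=z/\varphi(v)\tag{5.4}$$
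for some function $\varphi$. If moreover $b_1=b_2$, then $z=\pm b_1$.

By (R1) and (R3), this applies to $z=y_j$ whenever $y_j\not\equiv0$. In that case, if $f\not\equiv0$, the last equation of (R8) gives $\varphi^2=1$. Thus
$$f\not\equiv0,\quad y_j\not\equiv0\quad\Longrightarrow\quad b_1=b_2=\pm y_j.\tag{5.5}$$

### 5.2 No conversion

Let $f_1=f_2=0$. If all $e_j$ and $y_j$ vanish, we have Class 1.

Suppose $y_j\not\equiv0$. Then (5.4) and (R7) give $e_j=\theta(u)y_j$, and the second equation of (R8) forces $\theta=0$.

Suppose $y_j=0$ and $e_j\not\equiv0$. The cases $(j,j,k)$ and $(j,j,j)$ of (E1) are then equivalent to
$$e'_j=\delta_je_je''_j+a_je''_j+e_ja''_j,\qquad a'_j=a_ja''_j-e_je''_j.\tag{5.6}$$
Comparison with (R1) gives (5.4) with $z=e_j$.

In either case $b_j/b_k=\varphi(u)\varphi(v)$, so a twist makes $b_1=b_2=b$. Every non-zero $y_j$ or $e_j$ then equals $\pm b$, and Lemma 2 applies. For $e_j=\theta S$ with $\theta=\pm1$, (5.6) reduces to $m_j=-\theta\delta_j/2$. All remaining equations hold identically. This is Class 2.

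### 5.3 Conversion without hopping

Let $f\not\equiv0$ and $b_k=0$. By (5.5), $y_1=y_2=0$. If $b_j\not\equiv0$, then (R6) gives $e_j=0$, and the mirror of (R5) gives $b_j=0$. So both hopping weights vanish.

The functions $a_j$ are now multiplicative. By (R5) and its mirror, $\hat e_j=\epsilon_j/a_j$ with constant $\epsilon_j$. Only (E1) and its mirror remain.

Put $\ell=1/f$, $N_j=a_j^2\ell$, and
$$Y_j=\frac{\ell\ell''}{\ell'}-N_j-N''_j-\frac{\epsilon_j^2}{N'_j}-\delta_j\epsilon_j,\qquad W_j=\frac{\delta_k\epsilon_k}{a_1a_2}+\Big(\frac{a_k}{a_j}-a_j^2\Big)\ell .$$
The cases $(1,2,\gamma)$ of (E1) and their mirrors say $Y_j=W_j=W''_j$. The cases $(2,1,\gamma)$ are $\kappa$ times these. Hence there are constants $\eta_j$ with
$$W_j=\eta_j,\qquad N'_j(N_j+N''_j+d_j)=N_jN''_j-\epsilon_j^2,\qquad d_j=\eta_j+\delta_j\epsilon_j.\tag{5.7}$$
The cases $(j,j,j)$ and $(j,j,k)$ then become
$$\epsilon_j\eta_j=\delta_k\kappa,\qquad\delta_k\kappa(1-a_1a_2)\ell=\kappa\epsilon_k\frac{a_j}{a_k}-\frac{\epsilon_j^3}{a_j^2}.\tag{5.8}$$
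When $\epsilon_1=\epsilon_2=0$, (5.8) says just $\delta_1\kappa=\delta_2\kappa=0$.

**Case $a_1=a_2=1$.** Here $\eta_j=\delta_k\epsilon_k$, so $d_1=d_2=d$ and $\epsilon_1^2=\epsilon_2^2$.

If the $\epsilon_j$ vanish, then $f'=f+f''$, which is the first member of Class 5. Otherwise scale $(\epsilon_1,\epsilon_2)=(1,\sigma)$. Then (5.8) gives $\kappa=\sigma$, and (5.7) is the addition law
$$f'(1-ff'')=f+f''+dff''.$$
After reparametrisation it is equivalent to $\dot f=1+df+f^2$, which gives Class 3.

**Case $a_1=a_2=z\not\equiv1$.** The equations $W_j=\eta_j$ give $\eta_1=\eta_2=\eta$ and $\delta_1\epsilon_1=\delta_2\epsilon_2=\mu$, with
$$N_1=N_2=\frac{\eta z^2-\mu}{1-z^2}.$$
We have $\eta\ne\mu$, because $\ell$ has a pole on the diagonal. Since $(N_j+\eta)/(N_j+\mu)=z^{-2}$ is multiplicative, (5.7) holds exactly when $\epsilon_j^2=\eta\mu$.

If the $\epsilon_j$ vanish, we get the second member of Class 5. Otherwise scale $(\epsilon_1,\epsilon_2)=(1,\sigma)$. Then $\mu=\delta_1=\sigma\delta_2$ and $\eta=1/\delta_1$, and (5.8) holds exactly when $\kappa=\sigma/\delta_1^2$. A constant gauge gives Class 4.

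**Case $a_1\not\equiv a_2$.** Letting $w\to u$ in (5.7) gives $N_j+\bar N_j+d_j=0$, that is, $-\bar\ell=a_j^4\ell+d_ja_j^2$ for both $j$. With $\rho=(a_1/a_2)^2$ this yields
$$N_1=\rho N_2=\frac{\rho(d_2-d_1\rho)}{\rho^2-1}.$$
So the second equation of (5.7) is a rational identity in the independent variables $\rho,\rho''$, with $\rho'=\rho\rho''$. Sending both to $0$ gives $\epsilon_1=0$, and sending both to $\infty$ gives $\epsilon_2=0$.

If $d_j=0$, then $1/N_j$ would be a non-zero rational function additive in $\log\rho$, which is impossible. Hence $d_1d_2\ne0$, and
$$1+\frac{d_1}{N_1}=\frac{d_2\rho-d_1}{\rho(d_2-d_1\rho)}$$
is multiplicative. It must be a power of $\rho$, which forces $d_2=-d_1$ and the value $1/\rho$. Now $W_1=d_1$ gives $a_1a_2=1$, and $W_2=d_2$ holds automatically. This is the third member of Class 5.

### 5.4 Conversion with hopping

Let $fb_1b_2\not\equiv0$. By Lemma 1 it is enough to solve (R1)–(R8), their mirrors and (U).

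#### (a) Some $y_j$ is non-zero

By (5.5), Lemma 2 applies with $\omega=0$. Thus $f=t/(1+\nu t)$ and
$$\begin{aligned}\check R=1&+t(X_{12}+X_{21})+t\sum_j\big(s_jX_{jj}+m_j(I_{jj}+E_{jj})\big)\\&+f\,(E_{12}+\nu^2E_{21}-\nu E_{11}-\nu E_{22}).\end{aligned}$$

If $m_j\neq0$, the left side of (U) for $(j,j)$ behaves as $-(\delta_j+2)t^2+O(t)$ at large $t$. So $\delta_j=-2$, and $m_j(I_{jj}+E_{jj})=-m_jX_{jj}$. Both colours are therefore classical, and we may take $m_j=0$ and $s_j=\pm1$ for both.

With $\delta=\delta_1+\delta_2$, unitarity now reads
$$s_\alpha+s_\beta+\nu(2-\delta)+\nu t(s_\beta-s_\alpha)=0\tag{5.9}$$
for every $E_{\alpha\beta}$ present in the last bracket. If $\nu=0$, then $s_2=-s_1$, which is Class 7. If $\nu\neq0$, then $s_1=s_2$ and $\nu(\delta-2)=2s_1$, which is Class 6. In both cases, reversing $t$ and the sign of $b$ makes $s_1=1$.

#### (b) $y_1=y_2=0$: a dichotomy

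By (R5), neither $e_j$ vanishes identically. Put
$$F=a_1a_2+b_1b_2-1,\qquad\hat F=\hat e_1\hat e_2+\hat b_1\hat b_2-\kappa.$$
We claim that $F=0$ or $b_1=\pm b_2$.

Equations (R1), (R2) and their mirrors give two expressions for $b'_j$:
$$b'_j=b_ja''_j+b''_j\frac{1-b_1b_2}{a_j}=b''_ja_k+b_j\frac{1-b''_1b''_2}{a''_k}.$$
Hence $F/(a_jb_j)=F''/(a''_kb''_j)$ is a function $\Phi_j(v)$ of $v$ alone. In other words,
$$F=\Phi_j(v)a_jb_j=\Phi_j(u)a_kb_j,$$
and in particular $\Phi_2(v)b_2=\Phi_1(u)b_1$.

Similarly, (R6) with (R7), and (R6) with (R5), give
$$\hat e'_j=\hat e_ja''_k+b''_k\frac{\kappa-\hat e_1\hat e_2}{\hat b_j}=\hat b_kb''_k+\hat e_j\frac{1-b''_1b''_2}{a''_j}.$$
Thus $\hat F=\Phi_k(v)\hat e_j\hat b_j$. The mirror argument gives $\hat F=\Phi_j(u)\hat e_j\hat b_k$. Therefore $\Phi_2(v)b_1=\Phi_1(u)b_2$.

If $F\not\equiv0$, the two relations imply $b_1^2=b_2^2$. This proves the claim.

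In both alternatives we must impose (U). After division by $f\bar f$ it reads
$$\delta_1\bar{\hat e}_1+\delta_2\hat e_2+\frac{\bar a_1}{\bar f}+\frac{a_2}{f}=0,\qquad\delta_j\bar{\hat e}_j\hat e_j+\delta_k\kappa+\frac{\bar a_j\hat e_j}{\bar f}+\frac{a_j\bar{\hat e}_j}{f}=0.\tag{5.10}$$

#### (c) The case $b_1=\pm b_2$

Using the sign map if necessary, assume $b_1=b_2$. Lemma 2 gives $m_1^2=m_2^2=1+\omega^2$ and
$$\hat e_j=P_jC+Q_jS,\qquad P_j=m_j-\nu,\qquad Q_j=m_j\nu-\omega^2,$$
$$\frac{a_j}{f}=(m_j+\nu)C+\frac{C^2}{S}+m_j\nu S .$$
Take the coefficients of $C$ and $S$ in the first equation of (5.10), and of $1$ and $S^2$ in the second. Using $Q_j^2-\omega^2P_j^2=\kappa$, we obtain
$$\delta_1P_1+\delta_2P_2+m_1+m_2+2\nu=0,\qquad\delta_2Q_2-\delta_1Q_1+(m_2-m_1)\nu=0,\tag{5.11}$$
$$\delta_jP_j^2+\delta_k\kappa+2(m_j^2-\nu^2-Q_j)=0,\qquad\kappa(\delta_j+4m_j^2-2)=0.\tag{5.12}$$

Suppose $\kappa\ne0$. Then $\delta_1=\delta_2=\delta=2-4m_1^2$, and there are two possibilities.

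- If $m_1=m_2=m$, the system reduces to $(\delta-1)\nu=(\delta+1)m$. This excludes $\delta=1$ and gives $\kappa=(\delta-1)^{-2}$, which is Class 8.
- If $m_2=-m_1\ne0$, then (5.11) gives $\nu(\delta-1)=\nu(\delta+1)=0$, so $\nu=0$.

Suppose $\kappa=0$. Then $P_j(m_j+\nu)=1$ and $Q_j=\nu P_j$. Now (5.12) gives $\delta_jP_j=-2m_j$, and (5.11) gives $m_1+m_2=2\nu$. Since $P_j\ne0$, we again have $m_2=-m_1$ and $\nu=0$.

So outside Class 8 we have $F=0$, and $\hat e_1+\hat e_2=0$ on the diagonal. The sign map preserves both properties.

#### (d) The case $F=0$

Define
$$M=\begin{pmatrix}a_1&-b_2\\ b_1&a_2\end{pmatrix}\in SL_2,\qquad T=\begin{pmatrix}\hat b_2&-\hat e_1\\ \hat e_2&\hat b_1\end{pmatrix}.$$
Equations (R1), (R2), (R5)–(R7) and their mirrors are equivalent to
$$M'=MM'',\qquad T'=TM''=M^{-T}T'',\qquad\det T=\kappa.\tag{5.13}$$
The general solution is
$$M=G(u)^{-1}G(v),\qquad T=G(u)^TKG(v).$$
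Here $G(u)\in SL_2$ has columns $p_u,q_u$, and $K\ne0$ is a constant matrix with $\det K=\kappa$.

Write the bilinear form $K$ as $\langle\,,\rangle+\lambda[\,,]$, with $\langle\,,\rangle$ symmetric. The entries of $M$ and $T$ come from a single function $f$ exactly when $b_1\hat b_2=b_2\hat b_1$. Splitting this condition into its parts that are even and odd under $u\leftrightarrow v$ gives
$$\lambda(b_1^2-b_2^2)=0,\qquad[p_u,p_v]\langle p_u,p_v\rangle=[q_u,q_v]\langle q_u,q_v\rangle.\tag{5.14}$$

On the diagonal $\hat e_1+\hat e_2=-2\lambda$. By (c) and (5.14), $\lambda=0$ outside Class 8. An $SL_2$ change of basis and a constant gauge then bring $K$ to one of the two forms in Class 9.

By (4.2), the second equation of (5.14) becomes
$$[\Theta p_u,\Theta p_v]=[\Theta q_u,\Theta q_v]\not\equiv0.$$
Choose two values of $v$ at which the vectors $\Theta p_v$ are independent, and define $\Lambda$ by $\Lambda\Theta p_v=\Theta q_v$ there. Then $\det\Lambda=1$ and $\Theta q_u=\Lambda\Theta p_u$ for all $u$.

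The identity $[\Lambda\xi,\xi']+[\xi,\Lambda\xi']=\mathrm{tr}\Lambda\,[\xi,\xi']$, applied to $\Theta p_u$ and $\Theta p_v$, gives
$$a_1\hat e_2+a_2\hat e_1=-\mathrm{tr}\Lambda\;b_1\hat b_2.\tag{5.15}$$
We also have $\bar f=-f$, $\bar a_j=a_k$ and $\bar{\hat e}_j=-\hat e_k$. So the first equation of (5.10) is $(\delta_2-\delta_1)\hat e_2=0$. With $\delta_1=\delta_2=\delta$, the second becomes, by (5.15) and $\det T=\kappa$,
$$(\delta+\mathrm{tr}\Lambda)\,\hat b_1\hat b_2=0.$$
This is Class 9.

Conversely, the weights of Class 9 satisfy (5.13), (5.14) and (5.10), so Lemma 1 applies. They are regular near a generic point. Indeed, $\langle q_u,q_u\rangle\equiv0$ would confine $q_u$ to a line and give $[\Theta q_u,\Theta q_v]\equiv0$. This completes the proof of Theorem 1. ∎

## 6 Higher-rank Hubbard chains

**Proposition.** *Let $\delta_1=\delta_2=\delta$ and $\xi_1\xi_2\epsilon\neq0$, and put $\kappa=\xi_1\xi_2-\epsilon^2$. Up to a constant gauge,*
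$$\begin{aligned}\mathcal H={}&\xi_1X_{12}+\xi_2X_{21}+E_{12}+\kappa E_{21}+\epsilon(E_{11}-E_{22})\\&+\frac{\xi_1^2+\xi_2^2-\delta\xi_1\xi_2}{4\epsilon}\,(I_{11}-I_{22})\end{aligned}\tag{6.1}$$
*is the density $\partial_u\check R|_{u=v}$, at one point, of a solution in Class 9. If $\kappa\ne0$ and $\xi_1^2\ne\xi_2^2$, this solution is not equivalent to difference form.*

*Proof.* Choose $p,q$ with $[p,q]=1$, and define a symmetric form by
$$\langle q,q\rangle=\xi_1,\qquad\langle p,p\rangle=\xi_2,\qquad\langle p,q\rangle=-\epsilon .$$
Its determinant is $\kappa$. Up to scale and basis it is one of the forms of Class 9, so it has a map $\Theta$ obeying (4.2).

Since $[\Theta p,\Theta q]=-\epsilon\ne0$, we can define $\Lambda$ by
$$\Theta p\mapsto\Theta q,\qquad\Theta q\mapsto-\Theta p-\delta\,\Theta q.$$
Then $\det\Lambda=1$, $\mathrm{tr}\Lambda=-\delta$, and $(p,q)$ lies on (4.3). That variety has dimension at least one at this point.

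A tangent vector has the form $\dot p=-mp-\zeta_1q$, $\dot q=\zeta_2p+mq$. Linearising (5.14) and (5.15) gives
$$\zeta_1\xi_2=\zeta_2\xi_1,\qquad4m\epsilon=\zeta_1\xi_1+\zeta_2\xi_2-\delta\zeta_1\xi_2 .$$
These conditions are independent. So the variety is a smooth curve there, with tangent $\zeta_j=\xi_j$. Differentiating the weights of Class 9 gives (6.1).

Along the curve $\kappa$ is constant and $\dot\epsilon=\xi_1^2-\xi_2^2$. The ratio $\epsilon^2/(\xi_1\xi_2)=\epsilon^2/(\kappa+\epsilon^2)$ is unchanged by the equivalences of Section 3.3. It is constant for a difference-form solution, but not here. ∎

Now take $V=\mathbb C^n\oplus\mathbb C^n$, with $\delta=n$ for $O(n)\times O(n)$ or $\delta=-n$ for $Sp(n)\times Sp(n)$. Let $\xi_1=\xi$ and $\xi_2=\xi^*$, and let $\epsilon$ be real with $0<|\epsilon|<|\xi|$. A constant gauge turns (6.1) into the Hermitian density
$$\begin{aligned}\mathcal H={}&\xi X_{12}+\xi^*X_{21}+\sqrt{|\xi|^2-\epsilon^2}\,(E_{12}+E_{21})+\epsilon(E_{11}-E_{22})\\&+\frac{\xi^2+\xi^{*2}-\delta|\xi|^2}{4\epsilon}\,(I_{11}-I_{22}).\end{aligned}$$

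## 7 Three and more colours

**Theorem 2.** *Let $r\ge3$, and suppose that $x_{\alpha\beta}\not\equiv0$ and $e_{\alpha\beta}\not\equiv0$ for all $\alpha\ne\beta$. Then, up to equivalence and the sign map, all colours are classical and $\check R$ is (4.1) with $\delta=\sum_\alpha\delta_\alpha\neq2$.*

*Proof.* Only (E1) contains a sum over colours. So each pair of colours satisfies (R1)–(R8) in its own normalisation and gauge. Below, $\alpha,\beta,\gamma$ are distinct.

*Hopping weights.* By (P3), its mirror and (E5), there is one function $\lambda$ with
$$x_{\alpha\beta}/x_{\alpha\gamma}=\lambda(u),\qquad x_{\beta\alpha}/x_{\gamma\alpha}=\lambda(v).$$
The ratios $\varrho_{\alpha\beta}=x_{\alpha\beta}/x_{\beta\alpha}$ are symmetric in $u,v$, by (R2) at $w=u$. Since $\varrho_{\alpha\beta}/\varrho_{\alpha\gamma}=\lambda(u)/\lambda(v)$, the function $\lambda$ is constant.

Hence $\varrho_{\alpha\beta}$ does not depend on $\beta$. From $\varrho_{\alpha\beta}\varrho_{\beta\alpha}=1$ and $r\ge3$, all these ratios equal the same sign. If the sign is $-1$, then all $x_{\alpha\alpha}$ vanish by (5.5), and we apply the sign map. We now have $x_{\alpha\beta}=x_{\beta\alpha}=\tau_{\alpha\beta}x$, with constants $\tau_{\alpha\beta}$ and a single function $x$.

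*Common parametrisation.* Equation (P2) for $(\alpha,\beta,\alpha)$ shows that $i_{\alpha\beta}i'_{\beta\alpha}/i''_{\beta\alpha}$ is independent of $\beta$. Setting $w=v$, all the products $i_{\alpha\beta}i_{\beta\alpha}$ coincide, and we normalise them to $1$. Then
$$i_{\alpha\beta}=g_{\alpha\beta}(u)/g_{\alpha\beta}(v),\qquad g_{\beta\alpha}=1/g_{\alpha\beta},$$
where we take every $g_{\alpha\beta}$ equal to $1$ at a base point.

Apply Lemma 2 to each pair. The function $x$ fixes a common parameter $t$, up to scale, and a common $\omega$. By (5.2), $\tau_{\alpha\beta}^2$ is determined by $i_{\alpha\alpha}$ and $x_{\alpha\alpha}$, so it is the same for all pairs. Rescaling $t$ and changing signs, we obtain $x_{\alpha\beta}=S$. By (5.3),
$$e_{\alpha\alpha}=S\Big(m_\alpha-\frac{\dot U}{U}\Big),\qquad e_{\alpha\beta}=\frac{k_{\alpha\beta}\,S}{g_{\alpha\beta}(u)g_{\alpha\beta}(v)\,U},\qquad k_{\alpha\beta}k_{\beta\alpha}=\nu^2-\omega^2 .$$
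The first formula shows that $U$ is also common to all pairs.

*Three distinct colours.* Put $\Gamma=g_{\alpha\beta}g_{\beta\gamma}g_{\gamma\alpha}$ and $k=k_{\alpha\gamma}k_{\gamma\beta}/k_{\alpha\beta}\ne0$. Equation (E3) becomes
$$U'+kS''\,\Gamma(u)\Gamma(v)=U\,\Gamma(v)/\Gamma(w).$$
Differentiating in $w$ at $w=v$ gives
$$k\,\Gamma(u)\Gamma(v)=U\,\dot\Gamma(v)/\Gamma(v)-\dot U.\tag{7.1}$$
So $\ddot\Gamma=\omega^2\Gamma$. Exchanging $\alpha$ and $\beta$ gives the same equation for $1/\Gamma$, whence $\dot\Gamma/\Gamma=\pm\omega$.

The right side of (7.1) then depends only on $u-v$, while the left side is proportional to $e^{\pm\omega(u+v)}$. Therefore $\omega=0$, $\Gamma=1$ and $k=-\nu$.

A gauge transformation now sets all $g_{\alpha\beta}=1$ and all $k_{\alpha\beta}=-\nu\neq0$. The unitarity computation of Section 5.4(a) applies with $\delta=\sum\delta_\alpha$, and (5.9) gives (4.1). ∎

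The matrix (4.1) is a solution for every $r$. It is the Zamolodchikov solution [16], written in the Brauer generators $\sum X_{\alpha\beta}$ and $\sum E_{\alpha\beta}$.

## 8 Comparison analysis

For $\delta_1=\delta_2=-2$, the models of [1] fall into our classes as follows.

| Class here | Difference-form models of [1] | Non-difference classes of [1] |
|---|---|---|
| 1 | VI, VII, VIII | IV, V |
| 2 | I, II, IX, X | II, III, VI |
| 3 | III, IV | |
| 4 | V | |
| 6 and 8 | XI | |
| 9 | XII | I, VII, VIII |

At $\delta=-2$, formula (6.1) reproduces the relations found there for the $AdS_5$ class:
$$h_3=h_5h_7-h_9^2,\qquad h_8+h_9=\frac{(h_5+h_7)^2}{4h_9}.$$
The last two members of Class 5 have densities $I_{11}\pm I_{22}+E_{12}$, up to a constant gauge. They exist at $\delta_1=\delta_2=-2$, and we have not found them in the lists of [1].

Several classes are known as individual solutions.

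- Class 1 is the six-vertex model with multiplicities, as in the XX-type models of [17].
- Class 2 is of Perk–Schultz type [18].
- Class 3 is the Temperley–Lieb solution [12].
- Class 8 is the $C_2^{(1)}$ solution of [8, 9].

The Beisert–Koroteev matrix [11] has conversion and is not of difference form, so the Corollary places it in Class 9. For two factors of type Q, we regard Class 9 as a parametrisation of that matrix and its degenerations, and we do not claim it as new. Transporting a solution to other representations of a diagram algebra, as in Section 6, is a standard device [9, 12], although we have not seen these higher-rank chains written down.

The new content is the completeness of the list for all the stated ranks and deformation parameters, together with the uniqueness statements of the Corollary and Theorem 2.

## 9 Conclusions and Remarks

The $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ sector is the point $\delta_1=\delta_2=-2$ of a problem that can be solved for all loop weights. Its Hubbard-type structure persists exactly on the line $\delta_1=\delta_2$, and it has no three-colour analogue with all hopping and conversion weights present.

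In the quantum-deformed sector, the Yang–Baxter equation itself forces $\mathfrak q_2=\mathfrak q_1^{\pm1}$ for every non-difference solution with conversion. Any such deformation of the $AdS_5$ $S$-matrix outside Class 9 must therefore break the $U_{\mathfrak q_1}(\mathfrak{sl}_2)\otimes U_{\mathfrak q_2}(\mathfrak{sl}_2)$ symmetry.

The results have definite limits. The groups $O(1)$ and $O(2)$ are excluded, because their diagrams obey further relations; $O(1)\times O(1)$ is the eight-vertex problem of [1]. Quantum deformations of the higher orthogonal and symplectic factors are not treated, nor are the degenerate branches for $r\ge3$. The spectrum of the chains in Section 6 is left open.
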